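\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper, left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Plane rotor and Ising correlations]{The optimal comparison between plane rotor and Ising correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every finite graph, all correlations of the plane rotor (XY) model are shown to be dominated by those of the Ising model with the same single-edge correlations. This is the optimal form of an inequality of Aizenman and Simon. It improves their bound on the Berezinskii--Kosterlitz--Thouless temperature and yields a comparison of quantum rotors with the transverse-field Ising model.
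\end{abstract}

\maketitle

\subsection*{Introduction}

A standard way to locate the phase transition of a spin system is to compare its correlations with those of the Ising model. Let $G=(V,E)$ be a finite graph, possibly with multiple edges but without loops, and let $J=(J_e)_{e\in E}$ be nonnegative couplings. Take independent random vectors $\xi_v$, $v\in V$, uniform on $S^{N-1}$, and for an edge $e=uv$ put $\xi_e=\xi_u\cdot\xi_v$. The $O(N)$ model is defined by
\[
\av{\Phi}_{N,J}=\frac{\E\,\Phi(\xi)\exp\left(\sum_{e}J_e\xi_e\right)}{\E\exp\left(\sum_{e}J_e\xi_e\right)}.
\]
For $N=1$ this is the Ising model, whose spins we denote by $\epsilon_v$. For $N=2$ it is the plane rotor model, and we write $\xi_v=(\cos\theta_v,\sin\theta_v)$. In 1980 Aizenman and Simon proved in \cite{AS} that for all vertices $x,y$,
\begin{equation}\label{eq:AS}\tag{AS}
\av{\cos(\theta_x-\theta_y)}_{2,J}\leq\av{\epsilon_x\epsilon_y}_{1,J/2}.
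\end{equation}
They deduced that on $\Z^2$ the inverse temperature $\beta_{\mathrm{BKT}}$ at which rotor correlations cease to decay exponentially is at least $\log(1+\sqrt2)=0.881\ldots$ (simulations give about $1.12$, see \cite{Has}). Their argument uses Ginibre's inequality from \cite{Gin} to confine the rotors to the vertices of a square, where the model splits into two Ising models. For comparisons without the factor $1/2$ see the survey \cite{BLU}, and for a recent use of the same argument with other interactions see \cite{Pla}.

How small can the Ising couplings in \eqref{eq:AS} be made? If $G$ is a single edge, the $O(N)$ correlation is a ratio of modified Bessel functions, and it is matched by the Ising coupling $\kappa_N(J)$ defined by
\[
\tanh\kappa_N(J)=\frac{I_{N/2}(J)}{I_{N/2-1}(J)},\qquad \kappa_N(0)=0.
\]
Thus the best edge-by-edge comparison one can hope for is
\begin{equation}\label{eq:opt}\tag{$\star$}
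\av{\xi_x\cdot\xi_y}_{N,J}\leq\av{\epsilon_x\epsilon_y}_{1,\kappa_N(J)},
\end{equation}
where $\kappa_N$ is applied to each coupling. On a tree \eqref{eq:opt} is an equality, both sides being products along the path from $x$ to $y$. We have $\kappa_N(J)\leq J/N$ (Lemma \ref{lm:bessel} below), so for $N=2$ it contains \eqref{eq:AS}. For strong couplings the two bounds are of different orders, because $\kappa_2(J)=\frac12\log(4J)+o(1)$ as $J\to\infty$.

Our main result establishes \eqref{eq:opt} for plane rotors on all graphs, together with its analogue for every other correlation. For $m\in\Z^V$ we write $m\cdot\theta=\sum_v m_v\theta_v$ and $\epsilon^m=\prod_v\epsilon_v^{m_v}$.

\begin{theorem}\label{thm:rotor}
For every finite graph, all nonnegative couplings $J$ and every $m\in\Z^V$,
\[
\av{\cos(m\cdot\theta)}_{2,J}\leq\av{\epsilon^m}_{1,\kappa_2(J)}.
\]
\end{theorem}

Consider $\Z^2$ with horizontal coupling $J_1$ and vertical coupling $J_2$, and let $t_i=I_1(J_i)/I_0(J_i)$. By the exact solution of the Ising model (see \cite{MW}), the rotor two-point function decays exponentially whenever $t_1+t_2+t_1t_2<1$. In the isotropic case this gives
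\[
\beta_{\mathrm{BKT}}>0.911.
\]
As $J_1\to\infty$, it covers $J_2$ up to $(1+o(1))/(2J_1)$, whereas \eqref{eq:AS} stops at $(2+o(1))e^{-J_1}$.

Theorem \ref{thm:rotor} is a special case of a statement about general interactions on the circle. Let $\hat f(k)=\frac1{2\pi}\int_0^{2\pi}f(\theta)\cos(k\theta)\,d\theta$.

\begin{theorem}\label{thm:general}
For each edge $e$, let $K_e\geq0$ and let $f_e$ be a positive, even, continuous, $2\pi$-periodic function such that
\begin{equation}\label{eq:ratio}
0\leq\hat f_e(k+1)\leq\tanh(K_e)\,\hat f_e(k),\qquad k=0,1,2,\ldots.
\end{equation}
Then for every $m\in\Z^V$,
\[
\frac{\E\cos(m\cdot\theta)\prod_{e=uv}f_e(\theta_u-\theta_v)}{\E\prod_{e=uv}f_e(\theta_u-\theta_v)}\leq\av{\epsilon^m}_{1,K}.
\]
\end{theorem}

This includes the Villain model, where $\hat f_e(k)=e^{-k^2/(2J_e)}$, with the optimal choice $\tanh K_e=e^{-1/(2J_e)}$.

\begin{remark*}
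It is not enough to assume \eqref{eq:ratio} for $k=0$. Join two vertices by two edges, each carrying $f(\theta)=1+\frac15\cos\theta+\frac12\cos2\theta$. The two-point function equals $50/229$, while for the Ising model with $\tanh K=\hat f(1)/\hat f(0)=1/10$ it is only $20/101$.
\end{remark*}

Unlike \eqref{eq:AS}, the optimal comparison survives the passage to continuous imaginary time. Given numbers $\gamma_v>0$, consider the quantum rotor Hamiltonian on $L^2((\R/2\pi\Z)^V)$ and the transverse-field Ising Hamiltonian,
\begin{align*}
H_2&=-\sum_v\gamma_v\frac{\partial^2}{\partial\theta_v^2}-\sum_{e=uv}J_e\cos(\theta_u-\theta_v),\\
H_1&=-\frac12\sum_v\gamma_vX_v-\frac12\sum_{e=uv}J_eZ_uZ_v,
\end{align*}
where $X_v,Z_v$ are Pauli matrices. In both models an isolated site $v$ has spectral gap $\gamma_v$.

\begin{theorem}\label{thm:quantum}
For every $\beta>0$ and $m\in\Z^V$,
\[
\frac{\tr\left(\cos(m\cdot\theta)\,e^{-\beta H_2}\right)}{\tr e^{-\beta H_2}}\leq\frac{\tr\left(\prod_vZ_v^{m_v}\,e^{-\beta H_1}\right)}{\tr e^{-\beta H_1}}.
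\]
\end{theorem}

For spheres of higher dimension we obtain only a partial result. A graph with two terminals is called \emph{series-parallel} if it can be built from single edges by series and parallel connections. The diamond hierarchical lattices are examples.

\begin{theorem}\label{thm:spheres}
If $G$ is series-parallel with terminals $x,y$, then \eqref{eq:opt} holds for every $N\geq3$. In particular, $\av{\xi_x\cdot\xi_y}_{N,J}\leq\av{\epsilon_x\epsilon_y}_{1,J/N}$.
\end{theorem}

We do not know whether either inequality of Theorem \ref{thm:spheres} holds on all graphs.

\subsection*{Proofs}

We multiply the two models and absorb the Ising signs into the continuous spins. This is a variant of Ginibre's duplication of variables from \cite{Gin}, in which the two copies are different models. After the signs are averaged out, every edge carries a mixture of Dirichlet kernels (Lemma \ref{lm:signs}). These kernels change sign, but on the circle their products count integer flows with symmetric capacities. It then remains to show that such a count is largest when the divergence vanishes (Lemma \ref{lm:flows}).

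The first of our four lemmas collects the facts about Bessel functions that we use. The bounds in part \emph{(a)} are due to Amos \cite{Amos}. We derive them by a backward induction on the order, of the kind used by Nayar and Tkocz in \cite[Lemma 2]{NT}.

\begin{lemma}\label{lm:bessel}
For $J>0$ and $\nu\geq0$ let
\[
r_\nu=\frac{I_{\nu+1}(J)}{I_\nu(J)},\qquad w_\nu=\frac{J}{\nu+\sqrt{\nu^2+J^2}}.
\]
Then
\begin{itemize}
\item[(a)] $w_{\nu+1}\leq r_\nu\leq w_\nu$, and consequently $r_{\nu+1}\leq r_\nu$,
\item[(b)] $r_{N/2-1}\leq\tanh(J/N)$ for every $N\geq2$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{(a)} The three-term recurrence for $I_\nu$ and the definition of $w_\nu$ give
\begin{equation}\label{eq:rec}
\frac1{r_\nu}=\frac{2(\nu+1)}{J}+r_{\nu+1},\qquad\frac1{w_\nu}=\frac{2\nu}{J}+w_\nu.
\end{equation}
Hence $r_{\nu+1}\leq w_{\nu+1}$ implies $r_\nu\geq w_{\nu+1}$, and only the upper bound needs a proof. It holds for $\nu\geq J^2/4$, since then
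\[
J/r_\nu\geq2(\nu+1)\geq\nu+\sqrt{\nu^2+J^2}.
\]
If it holds for $\nu+2$, then $r_{\nu+1}\geq w_{\nu+2}$, so
\[
J/r_\nu\geq2(\nu+1)+Jw_{\nu+2}=\nu+\sqrt{(\nu+2)^2+J^2}\geq J/w_\nu,
\]
and it holds for $\nu$.

\emph{(b)} As a function of $J$, the ratio $r=r_{N/2-1}$ satisfies the Riccati equation $r'=1-r^2-\frac{N-1}{J}r$. For $h=\tanh(J/N)$, the inequality $\sinh s\cosh s\geq s$ with $s=J/N$ gives $h\geq\frac JN(1-h^2)$. Therefore
\[
h'=\frac{1-h^2}{N}\geq1-h^2-\frac{N-1}{J}h.
\]
It follows that $(h-r)J^{N-1}\exp\int_0^J(h+r)$ is nondecreasing. It tends to $0$ as $J\to0$, so $h\geq r$.
\end{proof}

\begin{remark*}
Three applications of \eqref{eq:rec} show that $r_0\leq J/(2+J^2/(4+J^2/6))$. At $J=0.911$ this is less than $0.414<\sqrt2-1$. Since $r_0=(\log I_0)'$ is continuous and increasing in $J$, we obtain the value quoted in the introduction.
\end{remark*}

We turn to the combinatorial inequality on which the argument rests. Orient the edges of $G$ arbitrarily. For $\phi\in\R^E$ let $\partial\phi\in\R^V$ be its divergence: $\partial\phi(v)$ is the sum of $\phi$ over the edges leaving $v$ minus the sum over the edges entering $v$. Only integer capacities are needed later, but the induction requires half-integer ones as well.

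\begin{lemma}\label{lm:flows}
For $n\in\{0,\frac12,1,\frac32,\ldots\}^E$ and $m\in\Z^V$ put
\[
Q_n=\prod_{e\in E}\{-n_e,-n_e+1,\ldots,n_e\},\qquad c_n(m)=\#\{\phi\in Q_n:\ \partial\phi=m\}.
\]
Then $c_n(m)\leq c_n(0)$.
\end{lemma}
\begin{proof}
We use induction on the integer $\sum_e2n_e$, the case $n=0$ being clear. We may assume that $c_n(m)\geq1$.

First we check that $c_n(0)\geq1$. Take $\phi\in Q_n$ with $\partial\phi=m$. The integer $2\phi_e$ is odd exactly when $n_e\notin\Z$, and $\partial(2\phi)=2m$ is even at every vertex. So the edges with $n_e\notin\Z$ form a subgraph with all degrees even, which is a union of edge-disjoint cycles. Sending $\frac12$ around each of these cycles, and $0$ along all other edges, produces an element of $Q_n$ with zero divergence.

Since $Q_n=-Q_n$, the number $c_n(m)^2$ counts the pairs $\phi,\psi\in Q_n$ with $\partial\phi=m$ and $\partial\psi=-m$. To such a pair assign
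\[
s=\phi+\psi,\qquad\chi=\frac{\phi-\psi}{2}.
\]
The vector $s$ belongs to the set
\[
S=\{s\in\Z^E:\ \partial s=0,\ |s_e|\leq2n_e\text{ for all }e\},
\]
which does not depend on $m$. For a fixed $s\in S$, both vectors $s/2\pm\chi$ lie in $Q_n$ if and only if, for every $e$,
\[
|\chi_e|\leq n_e-|s_e|/2\qquad\text{and}\qquad\chi_e\in n_e-|s_e|/2+\Z,
\]
that is, if and only if $\chi\in Q_{n-|s|/2}$. Their divergences are $\pm m$ if and only if $\partial\chi=m$. Hence
\[
c_n(m)^2=\sum_{s\in S}c_{n-|s|/2}(m),
\]
and the same identity holds with $0$ in place of $m$. The term with $s=0$ equals $c_n(m)$, and the inductive hypothesis applies to all the others. Thus
\[
c_n(m)^2-c_n(m)\leq c_n(0)^2-c_n(0).
\]
Both counts are at least $1$ and $c\mapsto c^2-c$ is strictly increasing on $[1,\infty)$, so $c_n(m)\leq c_n(0)$.
\end{proof}

\begin{remark*}
Lemma \ref{lm:flows} is a symmetric instance of the Brunn--Minkowski problem for integer flows studied by Barvinok in \cite{Bar}. For one source and one sink it also follows from the results of Br\"and\'en and Huh \cite[Corollary 3.8 and Proposition 4.4]{BH}, which were applied to flows in \cite{BLP}. See also \cite{BC} for orientations and \cite{LY} for recent work on log-concavity for totally unimodular polytopes. We claim no priority for the statement. The passage to sums and differences goes back, in the continuous setting, to the proof of Pr\'ekopa's theorem by Brascamp and Lieb in \cite{BL}.
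\end{remark*}

The reduction to Dirichlet kernels works in every dimension $N\geq2$. Let $U$ be a coordinate of a uniform random vector on $S^{N-1}$, so that $U$ has density proportional to $(1-u^2)^{(N-3)/2}$. Let $P_0,P_1,\ldots$ be its orthogonal polynomials, normalised by $P_k(1)=1$. Recall that $P_k$ has the parity of $k$, that $|P_k|\leq1$ on $[-1,1]$, and that $d_k=1/\E P_k(U)^2$ grows at most polynomially in $k$. The Dirichlet kernels are
\[
D_n=\sum_{k=0}^nd_kP_k,\qquad n=0,1,2,\ldots.
\]
For $N=2$ we have $P_k(\cos\theta)=\cos k\theta$ and $D_n(\cos\theta)=\sum_{|k|\leq n}e^{ik\theta}$. For $0\leq t<1$ let $\mathcal F_t$ be the class of functions on $[-1,1]$ of the form
\[
f=\sum_{k\geq0}a_kd_kP_k,\qquad\text{where }0\leq a_{k+1}\leq ta_k\text{ for all }k\geq0\text{ and }a_0\geq 0.
\]
These series converge absolutely and uniformly.

\begin{lemma}\label{lm:signs}
Let $N\geq2$, $m\in\Z^V$, and let $\Phi$ be a real continuous function on $(S^{N-1})^V$ such that $\Phi((\epsilon_v\xi_v)_v)=\epsilon^m\Phi(\xi)$ for all signs $\epsilon_v$. Suppose that
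\begin{equation}\label{eq:dirichlet}
\E\,(1-\Phi(\xi))\prod_eD_{n_e}(\xi_e)\geq0\qquad\text{for all }n\in\{0,1,2,\ldots\}^E.
\end{equation}
Then for all $K_e\geq0$ and $f_e\in\mathcal F_{\tanh K_e}$,
\[
\E\,\Phi(\xi)\prod_ef_e(\xi_e)\leq\av{\epsilon^m}_{1,K}\,\E\prod_ef_e(\xi_e).
\]
\end{lemma}
\begin{proof}
Let the $\epsilon_v$ be independent symmetric signs, independent of $\xi$. For $e=uv$ put $\epsilon_e=\epsilon_u\epsilon_v$ and $t_e=\tanh K_e$. As $e^{K_e\epsilon_e}=(1+t_e\epsilon_e)\cosh K_e$, our task is to show that
\[
\Delta=\E\,(\epsilon^m-\Phi(\xi))\prod_e(1+t_e\epsilon_e)f_e(\xi_e)
\]
is nonnegative. Replacing each $\xi_v$ by $\epsilon_v\xi_v$ preserves the joint law of $(\epsilon,\xi)$, so
\[
\Delta=\E\,\epsilon^m(1-\Phi(\xi))\prod_e(1+t_e\epsilon_e)f_e(\epsilon_e\xi_e).
\]
Let $f_e^+$ and $f_e^-$ be the even and odd parts of $f_e$. Then
\[
(1+t_e\epsilon_e)f_e(\epsilon_e\xi_e)=A_e(\xi_e)+\epsilon_eB_e(\xi_e),
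\]
where $A_e=f_e^++t_ef_e^-$ and $B_e=t_ef_e^++f_e^-$. Expanding the product, we obtain
\begin{equation}\label{eq:expand}
\Delta=\sum_{F\subset E}\E\Big[\epsilon^m\prod_{e\in F}\epsilon_e\Big]\cdot\E\Big[(1-\Phi(\xi))\prod_{e\notin F}A_e(\xi_e)\prod_{e\in F}B_e(\xi_e)\Big].
\end{equation}
The first expectation in each term is $0$ or $1$.

To deal with the second, fix $e$ and write $f_e=\sum_ka_kd_kP_k$ and $t=t_e$. The coefficients of $A_e$ and $B_e$ with respect to the functions $d_kP_k$ are
\[
(a_0,\ ta_1,\ a_2,\ ta_3,\ \ldots)\qquad\text{and}\qquad(ta_0,\ a_1,\ ta_2,\ a_3,\ \ldots).
\]
Both sequences are nonincreasing, because $a_{k+1}\leq ta_k$ and hence also $ta_{k+1}\leq a_k$. Both tend to $0$ geometrically. For any such sequence $(b_k)$, summation by parts gives
\[
\sum_{k\geq0}b_kd_kP_k=\sum_{n\geq0}(b_n-b_{n+1})D_n,
\]
with absolute and uniform convergence. So $A_e$ and $B_e$ are combinations of Dirichlet kernels with nonnegative coefficients. By \eqref{eq:dirichlet}, every term of \eqref{eq:expand} is nonnegative.
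\end{proof}

When $N\geq3$, the following lemma takes the place of Lemma \ref{lm:flows}. It relies on a theorem of Gasper from \cite{Gas} about the Jacobi polynomials, orthogonal with respect to $(1-u)^a(1+u)^b$ and taken to be positive at $1$: if $a\geq b>-1$ and $a+b+1\geq0$, then the product of any two of them is a nonnegative linear combination of polynomials of the same family.

\begin{lemma}\label{lm:sp}
Let $N\geq3$, let $G$ be series-parallel with terminals $x,y$, and let $n\in\{0,1,2,\ldots\}^E$. Then
\[
\E\Big[\prod_eD_{n_e}(\xi_e)\ \Big|\ \xi_x,\xi_y\Big]=g(\xi_x\cdot\xi_y),
\]
where $g$ is a finite nonnegative combination of Dirichlet kernels.
\end{lemma}
\begin{proof}
This is clear for a single edge, so it suffices to check that the property is preserved by the two connections. For a series connection at a vertex $v$, the Funk--Hecke formula shows that
\[
\E\big[D_j(\xi_x\cdot\xi_v)D_l(\xi_v\cdot\xi_y)\ \big|\ \xi_x,\xi_y\big]=D_{\min(j,l)}(\xi_x\cdot\xi_y).
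\]
Indeed, $D_j$ is the kernel of the orthogonal projection onto the spherical harmonics of degree at most $j$.

In a parallel connection the two functions $g$ are multiplied. We have $\E D_j(U)q(U)=q(1)$ for every polynomial $q$ of degree at most $j$, and so $\E D_j(U)q(U)(1-U)=0$ for every $q$ of degree less than $j$. Since $D_j$ has degree $j$ and $D_j(1)>0$, the $D_j$ are the Jacobi polynomials with $a=\frac{N-1}2$ and $b=\frac{N-3}2$. By Gasper's theorem, $D_jD_l$ is a nonnegative combination of Dirichlet kernels.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:rotor} and \ref{thm:general}]
Let $N=2$ and $\Phi=\cos(m\cdot\theta)$. Changing $\xi_v$ to $-\xi_v$ adds $\pi$ to $\theta_v$, so $\Phi$ transforms as required in Lemma \ref{lm:signs}. For $n\in\{0,1,2,\ldots\}^E$ we have
\[
\prod_eD_{n_e}(\xi_e)=\sum_{\phi\in Q_n}e^{i\,\partial\phi\cdot\theta}.
\]
Therefore, by Lemma \ref{lm:flows},
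\[
\E\,(1-\Phi)\prod_eD_{n_e}(\xi_e)=c_n(0)-\frac{c_n(m)+c_n(-m)}{2}\geq0,
\]
which is \eqref{eq:dirichlet}. Condition \eqref{eq:ratio} says that $f_e$, regarded as a function of $\cos\theta$, belongs to $\mathcal F_{\tanh K_e}$. Theorem \ref{thm:general} now follows from Lemma \ref{lm:signs}.

For $N\geq2$, $\nu=N/2-1$ and $J>0$ we have the classical expansion
\[
e^{Ju}=\Gamma(\nu+1)\left(\frac2J\right)^\nu\sum_{k\geq0}I_{\nu+k}(J)\,d_kP_k(u).
\]
By Lemma \ref{lm:bessel}\emph{(a)}, the ratios of consecutive coefficients satisfy $r_{\nu+k}\leq r_\nu=\tanh\kappa_N(J)$. Hence
\begin{equation}\label{eq:exp}
(u\mapsto e^{Ju})\in\mathcal F_{\tanh\kappa_N(J)},
\end{equation}
and this is also true for $J=0$. Taking $N=2$, we see that Theorem \ref{thm:general} applies to $f_e(\theta)=e^{J_e\cos\theta}$ with $K_e=\kappa_2(J_e)$. This is Theorem \ref{thm:rotor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quantum}]
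Take an integer $L\geq3$, put $\delta=\beta/L$, and consider the Cartesian product of $G$ with a cycle of length $L$. On each copy of an edge $e\in E$ place the function $e^{\delta J_e\cos\theta}$. By \eqref{eq:exp} and Lemma \ref{lm:bessel}\emph{(b)}, it satisfies \eqref{eq:ratio} with $K=\delta J_e/2$. On each edge joining consecutive copies of a vertex $v$ place the heat kernel
\[
\sum_{k\in\Z}e^{-\delta\gamma_vk^2}e^{ik\theta},
\]
which is the kernel of $\exp(\delta\gamma_v\partial^2/\partial\theta_v^2)$. It satisfies \eqref{eq:ratio} with $\tanh K=e^{-\delta\gamma_v}$. The corresponding Ising weight is proportional to
\[
\tfrac12e^{\delta\gamma_v/2}\left(1+e^{-\delta\gamma_v}\epsilon\epsilon'\right),
\]
which is the $(\epsilon,\epsilon')$ entry of $e^{\delta\gamma_vX_v/2}$ in the eigenbasis of $Z_v$.

Write $H_j=T_j+W_j$, where $T_j$ is the sum over vertices and $W_j$ is the sum over edges. Theorem \ref{thm:general}, with $m$ placed on one copy of $V$, gives the asserted inequality with $e^{-\beta H_j}$ replaced by $(e^{-\delta T_j}e^{-\delta W_j})^L$ for $j=1,2$. Now let $L\to\infty$. For $j=1$ the traces converge by the Lie product formula. For $j=2$ they are integrals against the finite Brownian loop measure of duration $\beta$ generated by $T_2$, and the exponent is a Riemann sum of the bounded continuous function $W_2$ along the loop. By bounded convergence and the Feynman--Kac formula, they converge to the required traces.
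\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Let $\Phi=\xi_x\cdot\xi_y$ and let $m$ be the indicator of $\{x,y\}$. The expectation $\E(1-U)D_j(U)$ equals $1$ for $j=0$ and $0$ for $j\geq1$. So Lemma \ref{lm:sp} yields \eqref{eq:dirichlet}, and Lemma \ref{lm:signs} together with \eqref{eq:exp} gives \eqref{eq:opt}. By Lemma \ref{lm:bessel}\emph{(b)}, we may also take $K_e=J_e/N$ in Lemma \ref{lm:signs}, which proves the second assertion.
\end{proof}

\end{document}
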